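# Re-entrant Melting of Hard Disks in External Periodic Potentials: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

## Abstract

Hard disks in sinusoidal troughs of amplitude $V_0$, with a second sinusoid of amplitude $U_0$ along the troughs, are studied by cluster expansions and contour estimates. We prove that, at fixed density, the system is a crystal at intermediate $V_0$ and a liquid at large $V_0$, and we locate the re-melting amplitude up to a bounded additive error. This covers the commensurate triangular geometry used in simulations. For other periods we also prove that the system is liquid at small $V_0$, which gives the full sequence liquid–crystal–liquid. For suitable periods, field-induced melting occurs for arbitrarily small $U_0>0$. At $U_0=0$ we prove the strong-field liquid, but not the existence of a solid.

## I. Introduction

A colloidal monolayer in the fringes of crossed laser beams can be frozen by the light [1] and melted again by stronger light [2]. Wei *et al.* traced the second transition to motion across the fringes. This motion keeps neighbouring rows in register, and deep troughs suppress it. Dislocation theory [3] predicts such re-entrance quite generally, and related transitions occur on two-dimensional substrates [4].

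For hard disks the reference result is the Monte Carlo phase diagram of Strepp, Sengupta and Nielaba [5], obtained with about $10^3$ particles. Later work has treated another commensurability [6] and combined renormalization flows with simulated input [7]. There is also an approximate pressure-balance theory, with a melting threshold fitted to simulation [8]. We know of no published proof that hard disks melt when a periodic field is increased, and of no controlled formula for the melting line.

Rigorous methods exist for related systems. Contour arguments prove crystallization in hard-core lattice gases [9,10]. Ordering through a weak coupling of one-dimensional systems is known from the anisotropic Ising model [11] and from layered Kac models [12]. We borrow both ideas.

In this paper we prove re-entrant melting for an infinite system of disks in the continuum, with all defects allowed. The main outcome is the melting line, Eq. (4). To obtain the ordered phase we add to the potential of Ref. [5] a second sinusoid along the troughs, which turns the floating solid into a crystal with true long-range order. We show that this term may be arbitrarily small. We cannot remove it, so for the unmodified potential only the liquid side is proved.

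Section II defines the model and gives a criterion for each phase. Section III states and proves the results, and Section IV lists what remains open.

## II. Model and method

### A. The model

The disks have unit diameter, and energies are in units of $k_BT$. The external potential is

$$W(x,y)=V_0\left[1-\cos\frac{2\pi x}{d}\right]+U_0\left[1-\cos\frac{2\pi y}{b}\right].\tag{1}$$

For $U_0=0$ this is the potential of Ref. [5], up to a shift and a constant. We call the points $(jd,ib)$ *wells*, and the $d\times b$ rectangles centred on them *cells*. The cells with a given $j$ form a *column*. For $b=d/\sqrt3$ the wells with $i+j$ even form the commensurate triangular lattice of Ref. [5].

A Gibbs state at activity $\zeta$ is a law on non-overlapping configurations with the following property. In any bounded region, given the outside, it is the Poisson process of intensity $\zeta e^{-W}$ conditioned on no overlap. It is *periodic* if it is invariant under a rank-two sublattice of $d\mathbb Z\times b\mathbb Z$.

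We use three standard facts [13]. The pressure $p$ is convex in $\ln\zeta$. The density of a periodic Gibbs state is a subgradient of this function. Local limits of Gibbs states are Gibbs states. An activity *belongs to* the density $\rho$ if $\rho$ is a subgradient there.

### B. The method

#### 1. Order parameter

Let $m$ be the mean of $\cos(\vec G\cdot\vec r)$ per disk, with $\vec G=(\pi/d,\pi/b)$. In the triangular geometry $\vec G$ is one of the ordering wave vectors of Ref. [5]. Translation by $(d,0)$ preserves $W$ and reverses $m$.

The system is a **liquid** at density $\rho$ if, at every activity belonging to $\rho$, there is exactly one periodic Gibbs state, and its truncated correlations decay exponentially. This state has all the symmetries of $W$, so $m=0$.

The system is a **crystal** at density $\rho$ if some periodic Gibbs state of that density has $m\ge1/2$. Its translate then has $m\le-1/2$.

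#### 2. A criterion for the liquid

Let $d\ge1/2$. Divide the columns into blocks, indexed by $v\in\mathbb Z^2$, whose height is a multiple of $b$ and at least 1. Suppose that the Gibbs distributions arise by forbidding overlaps in a reference process with these properties:

- The columns are independent and identically distributed.
- Each column carries a stationary Markov chain $s_k$, one variable per block, with transition density $1+h(s,s')$ relative to its invariant law.
- Given the chain, the blocks are independent, and block $k$ depends only on $s_k$ and $s_{k+1}$.

Let $\mathbb P$ be the law obtained by making the $s_k$ independent. Let $\chi_v$ be the indicator that no disk of block $v$ overlaps another disk.

**Lemma 1.** *There is an absolute $\varepsilon_0>0$ such that, if $|h|\le\varepsilon_0$ and $\mathbb P(\chi_v=0)\le\varepsilon_0$, the periodic Gibbs state is unique and has exponentially decaying correlations.*

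*Proof.* Under $\mathbb P$ the disks are functions of independent variables, one per block. The Gibbs weight relative to $\mathbb P$ is $\prod_v(1+f_v)$, where $1+f_v=(1+h_v)\chi_v$. Each $f_v$ depends on the $5\times5$ square around $v$, with $|f_v|\le1$ and $\mathbb E|f_v|\le2\varepsilon_0$. Among any $n$ sites, at least $n/25$ have disjoint squares. A product of $n$ distinct $|f_v|$ therefore has mean at most $(2\varepsilon_0)^{n/25}$.

Let $F_u$ be the translates of a bounded local observable $F$ along any sublattice of finite index. Insert $e^{\alpha\sum F_u}$ and expand in the factors $f_v$ and $e^{\alpha F_u}-1$. Group factors with overlapping supports into polymers.

The weight of a polymer is bounded by a product of numbers $a_o$, one per factor $o$, equal to $(2\varepsilon_0)^{1/25}$ or $2|\alpha|\|F\|_\infty$. For small $\varepsilon_0$ and $\alpha$ we have $\sum_{o\ni v}a_oe^{3|o|}\le1$, where $|o|$ is the size of the support. Induction on the depth of a spanning tree gives

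$$\sum_{\text{polymers}\ \ni v}|\text{weight}|\;e^{2|\text{support}|}\le1 .$$

This is the Kotecký–Preiss condition for convergence of the cluster expansion, with an exponential margin [14,15]. Hence the finite-volume measures converge to a Gibbs state $\mu$ with exponential decay. Moreover, the limit $q(\alpha)$ of $\ln\langle e^{\alpha\sum F_u}\rangle$ per translate is analytic near 0, with $q'(0)=\mu(F)$.

Emptying a boundary layer changes this logarithm by $O(\text{perimeter})$, so $q$ is the same in every Gibbs state. If a Gibbs state $\mu'$ is invariant under the sublattice, Jensen's inequality gives $\alpha\mu'(F)\le q(\alpha)$ for both signs of $\alpha$. Thus $\mu'(F)=\mu(F)$. ∎

#### 3. A criterion for the crystal

Now let $1\le d\le1.1$ and $1/2<b<1$, and let a block consist of $L$ cells of a column, with $L$ even. Suppose that each block is labelled $+$, $-$ or $*$ according to the disks in and near it, as follows:

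- In a $+$ block, each well with $i+j$ even has one disk within $1/20$ of it in both coordinates, and there are no other disks. The same holds in a $-$ block with $i+j$ odd. Such blocks are called *signed*.
- Vertically adjacent signed blocks have equal signs.
- Translation by $(d,0)$ exchanges the signs.

Impose $+$ outside a large rectangle, and let $Z(\sigma)$ be the statistical weight of the labelling $\sigma$. A block is *correct* if the $3\times3$ blocks around it all carry the same sign. A *contour* $\Gamma$ is a connected component of incorrect blocks, with its labels. Diagonal contact counts as a connection.

The neighbourhood of an incorrect block contains a $*$ or a horizontal pair with opposite signs. In each contour, keep those pairs whose left column has the more frequent parity. The kept pairs are disjoint. If $\Gamma$ has $n_*$ stars and $n_p$ kept pairs, then

$$|\Gamma|\le9n_*+12n_p.\tag{2}$$

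Let $O$ be a component of the complement of $\Gamma$. Its blocks that touch $\Gamma$ are correct and form a connected set (Ref. [15], Chap. 7). They therefore share a sign, which we call the sign of $O$. Blocks of $O$ with any other label are at distance at least 3 from the complement of $O$. Components of opposite signs are also at distance at least 3 from each other.

For an outermost contour $\Gamma$, define $\sigma^\Gamma$ by Dobrushin's shift [9]. Keep the plus components, move the minus components one column to the right, which reverses their signs, and label all remaining blocks $+$. By the distances just noted, this erases $\Gamma$, joins no other contours, and is injective for given $\Gamma$.

**Lemma 2.** *Suppose that $Z(\sigma)\le\theta^{|\Gamma|}Z(\sigma^\Gamma)$ always holds, with $\theta$ below an absolute constant. Then there is a periodic Gibbs state in which each block is $+$ with probability at least $1-C\theta$. Any such state has $m\ge1/2$.*

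*Proof.* A given $\Gamma$ is an outermost contour with probability at most $\theta^{|\Gamma|}$. A block that is not $+$ lies in, or is surrounded by, an outermost contour. At most $C^n$ contours of size $n$ can do this, which gives the probability bound. Average over the block translations that preserve the signs, and take a limit.

In a $+$ block there is half a disk per cell, with $\cos(\vec G\cdot\vec r)\ge\cos(3\pi/20)>0.89$. No cell holds more than four disks. Hence $m\ge1/2$ for small $\theta$. ∎

## III. Results and discussion

### A. The phase diagram

Let $1<d\le1.1$, $1/2<b<1$ and $0<r\le1/20$. Put

$$\gamma=2\left[1-\cos\frac{\pi(d-1)}d\right],\qquad w=1-\cos\frac{2\pi r}d ,$$

and assume

$$(b+2r)^2+4r^2<1,\quad 2b-2r\ge1,\quad (d-2r)^2+(b-2r)^2\ge1,\quad w>4\gamma.\tag{3}$$

For every $b\in(1/2,1)$, Eq. (3) holds if we first take $r$ small and then $d$ close to 1. In the triangular geometry $b=d/\sqrt3$ it holds with $r=1/20$ for $1<d\le1.03$. This covers lattice densities $1/(2db)$ from $0.817$ to $0.866$.

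**Theorem 1 (re-entrance).** *Assume Eq. (3). There are constants $C$ and $\delta_0>0$ such that the following holds for $0<\delta<\delta_0$. Fix the density $\rho=(1-\delta)/(2db)$, and define*

$$V_-=\frac4w\ln\frac1\delta,\qquad V_m=\frac1\gamma\left[\ln\frac1\delta-\frac12\ln\ln\frac1\delta\right].\tag{4}$$

*For every $U_0\ge V_-$, the system is*

1. *a crystal for $V_-\le V_0\le V_m-C$, which is a non-empty interval;*
2. *a liquid for all $V_0\ge V_m+C$;*
3. *a liquid for $0\le V_0\le1$, provided that $b$ exceeds an absolute constant $b_0<1$.*

Here $\delta$ is the fraction of lattice sites left vacant. Along the re-entrant branch it is of order $V_0^{-1/2}e^{-\gamma V_0}$, so the melting density rises with the field, as in Ref. [5]. At melting, $U_0/V_0$ may be as small as about $4\gamma/w=O((d-1)^2)$.

**Theorem 2 (deep troughs).** *For each $\lambda<1$ and $U_{\max}<\infty$ there are $\varepsilon>0$ and $V_2<\infty$ such that the system is a liquid whenever*

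$$1-\varepsilon\le d\le2,\quad \tfrac12\le b\le2,\quad V_0\ge V_2,\quad 0\le U_0\le U_{\max},\quad \rho d\le\lambda .$$

This includes the unmodified model of Ref. [5], where $U_0=0$ and $\rho d^2=\sqrt3/2$. That model is thus a liquid in strong fields at all densities from $\sqrt3/8$ to slightly above $\sqrt3/2$.

**Theorem 3 (arbitrarily weak modulation).** *Let $d=1$ and let $U_0>0$ be arbitrary. For every $b>1/2$ sufficiently close to $1/2$, there are a density $\rho<1$ and an amplitude $V_1$ at which the system is a crystal. At the same density it is a liquid for all sufficiently large $V_0$.*

### B. The liquid in deep troughs

We prove Theorem 2, taking $\varepsilon\le0.1$. Let $\xi$ be the transverse displacement in a column, and let

$$z_1=\zeta\int_{-d/2}^{d/2} e^{-V_0[1-\cos(2\pi\xi/d)]}\,d\xi$$

be the activity per unit length.

*The activity is bounded.* Choose $\lambda<\lambda'<1$. Place disks at spacing $1/\lambda'$ along each trough, staggered by half a spacing in adjacent troughs. Each disk can move in a square of a size depending only on $\lambda'$. Thus $pd\ge\lambda'\ln(cz_1)$, where $c=c(\lambda',U_{\max})$.

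The ideal-gas bound gives $pd\le1$ at $z_1=1$. If $z_1>1$ belongs to $\rho$, convexity therefore gives $\lambda'\ln(cz_1)\le1+\lambda\ln z_1$. So $z_1$ is bounded in terms of $\lambda$ and $U_{\max}$.

*A single column mixes.* Take as reference process the hard disks of each column alone. Cut a column into windows of height $H\in[1,2]$, a multiple of $b$. Only adjacent windows interact.

The square of the transfer kernel lies between 1, the contribution of an empty middle window, and $e^{z_1H}$. Birkhoff's contraction theorem [16] then gives uniform exponential convergence of the transition density to 1, at a rate depending only on these bounds. Let $s_k$ be the first window of block $k$. With $n$ windows per block, $n$ depending only on the bound for $z_1$, we obtain $|h|\le\varepsilon_0$.

*The columns rarely touch.* Under $\mathbb P$ the columns are independent. Each has intensity at most $\zeta e^{-W}$, because the hard core is repulsive. Counting overlapping pairs,

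$$\mathbb P(\chi_v=0)\le nHz_1^2\sum_{j\ne0}\mathbb E\left[2\sqrt{\big(1-(jd+\xi'-\xi)^2\big)_+}\right],$$

where $\xi,\xi'$ are independent displacements of a single disk in a trough. As $V_0\to\infty$ the sum tends uniformly to $4\sqrt{(1-d^2)_+}$. For small $\varepsilon$ and large $V_2$, Lemma 1 applies. ∎

Part 3 of Theorem 1 follows by exchanging $x$ and $y$. The troughs then have period $b$ and amplitude $U_0\ge V_2$. The longitudinal amplitude is $V_0\le1$, and $\rho b\le1/2$.

### C. The re-entrant branch

We prove parts 1 and 2 of Theorem 1. Throughout, $V_0,U_0\ge V_-$ and $\delta$ is small.

#### 1. Reduction to the wells

Call a disk *tame* if it is within $r$ of a well in both coordinates, and *wild* otherwise. By Eq. (3), tame disks in the same well or in vertically adjacent wells always overlap. Apart from these, only tame disks in horizontally adjacent wells can overlap. Let $J$ be the probability that two such disks, placed independently with weight $e^{-W}$, do so.

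Write the activity of tame positions in a cell as $t^{-2}$, and that of wild positions as $\varepsilon_wt^{-2}$. Since $b<d$, wild positions have $W\ge w\min(V_0,U_0)$. Therefore

$$\varepsilon_w\le C\left(\sqrt{V_0}\,e^{-wV_0}+\sqrt{U_0}\,e^{-wU_0}\right)=o(\delta^3).\tag{5}$$

The tame occupation numbers of an isolated column have transfer matrix

$$t^{-1}\begin{pmatrix}t&1\\1&0\end{pmatrix}.$$

The matrix in parentheses has eigenvalues $\Lambda=t/2+\sqrt{1+t^2/4}$ and $-1/\Lambda$. Relative to perfect alternation, each pair of consecutive empty wells costs a factor $t$.

#### 2. The overlap probability

Let $Q(u)$ be the probability that $\xi-\xi'>u$ for two independent tame disks. Overlap requires $\xi-\xi'>d-1$. It is guaranteed if $\xi-\xi'>d-1+(\Delta y)^2$. Hence

$$Q(d-1+1/V_0)\;\mathrm{Prob}\big[(\Delta y)^2\le1/V_0\big]\le J\le Q(d-1).$$

The last condition in Eq. (3) implies $d-1<2r$. For $u$ near $d-1$, the energy on $\{\xi-\xi'\ge u\}$ is smallest at $\xi=-\xi'=u/2$. It grows linearly across the boundary of this set and quadratically along it.

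The integral thus has prefactor $V_0^{-3/2}$, while the normalization is of order $V_0^{-1}$. Laplace's method gives

$$c\,V_0^{-1/2}e^{-\gamma V_0}\le J\le C\,V_0^{-1/2}e^{-\gamma V_0}.\tag{6}$$

The lower bound needs $V_0/U_0$ to be bounded, which holds for $V_0\le V_m$. In particular, $J\le1/4$ for small $\delta$.

At $V_0=V_m+s$ with $s$ fixed, $V_0^{-1/2}e^{-\gamma V_0}/\delta\to\sqrt\gamma\,e^{-\gamma s}$ as $\delta\to0$. It therefore suffices to find $c>0$ such that the system is a liquid for $J\le c\delta$ and a crystal for $\delta\le cJ$.

#### 3. From density to activity

Put $\Pi(t)=db\,p+\ln t$. This is convex in $\ln t$, and $t$ belongs to $\rho$ exactly when $\delta$ is a subgradient of $\Pi$. We claim that

$$0\le\Pi(t)\le\frac t2+\frac{\varepsilon_w}{t^2},\qquad\quad \Pi(t)\ge\frac{t^2}{512J}\quad\text{for }t\le J.\tag{7}$$

The first lower bound comes from the perfect checkerboard of tame disks. For the upper bound, drop all constraints between columns and all constraints on wild disks, and use $\ln\Lambda\le t/2$.

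For the last bound, choose an even $M$ with $1/J\le M<1/J+2$. Start from the checkerboard and divide every fourth column into segments of $M$ cells. In a segment we may replace any $k\ge1$ consecutive disks by $k-1$ disks in the wells between them. There are at least $M^2/8$ such choices, each with activity factor $t^2$.

A displaced disk avoids both horizontal neighbours with probability at least $1-2J$. These events involve disjoint triples of disks, and $(1-2J)^{M/2}\ge1/8$. Hence

$$\Pi\ge\frac1{4M}\ln\left(1+\frac{M^2t^2}{64}\right)\ge\frac{Mt^2}{512},$$

which proves Eq. (7).

By convexity, every subgradient at $t\le\delta/2$ is at most $\Pi(e\delta/2)-\Pi(\delta/2)\le e\delta/4+o(\delta)<\delta$. Thus every activity belonging to $\rho$ satisfies

$$t>\delta/2,\qquad \varepsilon_w/t^2=o(\delta).\tag{8}$$

Next fix $c_1\le1$, put $c_2=c_1^2/2048$, and suppose $\delta\le c_2J$. Equations (5) and (7) give $\Pi(c_1J)\ge4c_2J$ and $\Pi(c_2J)\le c_2J$. Every subgradient at $t\ge c_1J$ is then at least $3c_2J/\ln(c_1/c_2)$. So, for $c$ small in terms of $c_1$,

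$$\delta\le cJ\quad\Longrightarrow\quad t<c_1J.\tag{9}$$

#### 4. The liquid

As reference process take the tame occupation chains, independent tame displacements, and a Poisson process of wild disks. Let a block have $L=\lceil K/\delta\rceil+1$ cells, and let $s_k$ be the occupation of its first cell.

Diagonalizing the transfer matrix and using Eq. (8) gives

$$|h|\le\Lambda^{2-2L}\le(1+\delta/4)^{-2K/\delta}.$$

This is below $\varepsilon_0$ for a large absolute $K$.

An overlap involving a given block requires a colliding horizontal pair, or a wild disk in one of nine blocks. Therefore

$$\mathbb P(\chi_v=0)\le2LJ+9L\varepsilon_w/t^2 .$$

By Eq. (8) this is below $\varepsilon_0$ if $J\le c\delta$. Lemma 1 proves part 2.

#### 5. The crystal

Let $L$ be even with $K/J\le L<K/J+2$. Call a cell *flawed* if it holds a wild disk, or if neither it nor the cell above holds a tame disk. A block with a flawed cell is labelled $*$. In any other block the occupations alternate, up to and including the first cell of the next block, and this defines its sign.

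With the $+$ boundary condition, the activity factor of the tame disks is a constant times $t$ for each pair of consecutive empty wells. Disks in correct blocks can overlap nothing, and distinct contours do not interact. So $Z(\sigma)$ is proportional to a product of translation-invariant contour weights $z(\Gamma)$, and

$$Z(\sigma)=z(\Gamma)\,Z(\sigma^\Gamma).$$

To bound $z(\Gamma)$, drop all constraints on wild disks, and all horizontal constraints except those in the kept pairs. The positions of the empty pairs determine the occupations. Summing over the flaws of a $*$ block therefore gives at most

$$\phi=(1+t)^Le^{L\varepsilon_w/t^2}-1 .$$

A kept pair of blocks contains $L/2$ independent pairs of horizontally adjacent disks. It contributes $(1-J)^{L/2}\le e^{-K/2}$. By Eq. (2),

$$z(\Gamma)\le\theta^{|\Gamma|},\qquad\theta=\max(\phi^{1/9},e^{-K/24}).$$

Choose $K$ large and then $c_1$ small. Lemma 2 applies whenever $t\le c_1J$ and $\varepsilon_w/t^2\le c_1J$. For $\delta\le cJ$, Eqs. (8) and (9) show that this holds in a neighbourhood of any activity belonging to $\rho$.

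Approach that activity from both sides through points where $p$ is differentiable. The limiting ordered states have the two one-sided derivatives of $p$ as their densities. A mixture of them has density $\rho$ and retains the bound of Lemma 2. This proves part 1. ∎

### D. Arbitrarily weak modulation

The liquid in Theorem 3 follows from Theorem 2, so it remains to construct the crystal. The wells no longer trap single disks. Instead they pin long, nearly rigid stretches of a column.

Put $2b=1+g$ and let $g\to0$ at fixed $U_0$. Set

$$r=\tfrac1{50},\qquad n=\lceil g^{-1.8}\rceil,\qquad V_0=\exp(g^{-0.9}),$$

and let $L$ be an even integer nearest to $V_0^{1/2}$. The symbol $\Omega$ denotes any factor $\exp(Cg^{-0.8})$, so that $\Omega=V_0^{o(1)}$. Constants may depend on $U_0$.

#### 1. A single column

Let $\nu(d\xi)$ be the transverse Boltzmann weight, normalized to give mass one to the band $|\xi|\le V_0^{-1/3}$. The remaining mass is at most $\exp(-cV_0^{1/3})$. Write the activity of the band per unit length as $g^{-1}e^{1/g+E}$, and multiply all weights by $e^{-\text{height}/g}$.

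Order the disks by height. Subject to the hard core, a step $\Delta y$ to a disk at $(\xi,y)$ has weight

$$g^{-1}e^{-(\Delta y-1)/g}\;e^{E-U(y)}\,\nu(d\xi)\,dy,$$

where $U$ is the second term of Eq. (1). On $\Delta y\ge1$ the first factor is a probability density of mean $2b$. The displacements from wells spaced by $2b$ thus form a centred random walk, with steps of order $g$, in the potential $U$.

We use the following terms.

- A disk is *calm* if it lies in the band, at a height within $r$ of a well. It is *central* if that distance is at most $g^{1/3}$.
- A step is *good* if $\Delta y\ge1$ and it joins calm disks whose wells are $2b$ apart.
- An *excursion* runs from one central disk to the next. It is *good* if it has at most $n$ steps, all good. A *good string* is a sequence of good excursions.
- A *cut* is the height of the empty well inside a good step between central disks, provided that both disks are at least $1/2$ from this height. Weights factorize exactly at a cut.

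A block is labelled $*$ if a bad excursion meets its range of heights. Otherwise it takes the sign of its occupied wells. Disks in horizontally adjacent blocks of equal sign cannot overlap.

The good strings of $k$ steps between two given central disks have weight density at most $g^{-1}e^{Ek}$. For a lower bound let $E\ge0$ and $k\ge n$. Require all disks to be central, and a prescribed disk at least $n/3$ steps from either end to be flanked by two cuts. These strings have weight density at least

$$\exp(-Cg^{-2/3}-Cgk).\tag{10}$$

Indeed, steering the walk at speed of order $g$ costs a constant factor per step. At most $Cg^{-2/3}$ such steps are needed near the two ends and near the prescribed disk. For the remaining steps keep the walk within $\sqrt g$ of the wells, where $U\le Cg$. By the invariance principle this costs a constant factor per $1/g$ steps. The same bound holds for strings that start or end at a cut.

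Let $Z_N$ be the weight of good strings of $N$ disks between two cuts. Concatenation gives $Z_{N+M}\ge Z_NZ_M$. Choose $E$ so that $Z_N^{1/N}\to1$; then $Z_N\le1$ for all $N$. The two bounds above show that $0\le E\le Cg$. For $k=O(n)$ they differ by a factor $\Omega$, and three consequences follow.

**(a)** Consider a disk at least $3n$ steps inside a good string, free of constraints from other columns in this range. Given all disks more than $2n$ steps away, it is flanked by two cuts with probability at least $1/\Omega$.

To see this, condition also on the outermost central disk within $2n$ steps on each side, and on everything beyond these two. Both are at least $n$ steps away, so the two bounds apply between them.

**(b)** $Z_N\ge1/\Omega$ for $N\ge3n$. By (a), $Z_{kN}\le(\Omega Z_N)^k$, and we let $k\to\infty$.

**(c)** The good strings with a given number of steps from a given central disk have total weight at most $\Omega$. Their first excursion has end-point density at most $\Omega$. By Eq. (10), the remainder can be joined to cuts at both ends at a cost $1/\Omega$, which gives a contribution to some $Z_N\le1$.

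#### 2. Bad excursions

We claim that, from any central disk,

$$\sum_{\text{bad excursions}}\text{weight}\times e^{g\,\cdot\,\text{height}}\le V_0^{-2/3+o(1)}.\tag{11}$$

Keep only the hard core between consecutive disks, which implies $\Delta y\ge\max\{0,1-(\Delta\xi)^2\}$. A disk outside the band then contributes at most $Ce^{2/g}\exp(-cV_0^{1/3})$, including its two steps. A step with $\Delta y<1$ inside the band contributes at most $Cg^{-1}V_0^{-2/3}$.

Every other non-central disk has $U\ge cg^{2/3}$, which dominates the factor $1+O(g)$ coming from $e^{E+g\Delta y}$. Each intermediate step therefore costs $e^{-cg^{2/3}}$, and sums over numbers of steps give only powers of $1/g$. This bounds the excursions containing either of the two defects above. It also bounds those with more than $n$ steps, since $ng^{2/3}\gg\ln V_0$.

In every remaining bad excursion, the displacement $u$ of the walk exceeds $r$ in absolute value. Consider the passage from its last value with $|u|\le r/2$ to its first with $|u|>r$. The intermediate disks have $U\ge c_0>0$, and the increments satisfy $\sum|\Delta u|\ge r/2$.

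For a small fixed $s>0$, a step weighted by $e^{s|\Delta u|/g}$ has mean at most $e^{c_0/2}$. The passage therefore has total weight at most $Ce^{-sr/2g}\ll1/V_0$. This proves Eq. (11).

#### 3. The contour estimate

Work in a rectangle whose columns end in cuts and whose two outer layers of blocks are $+$. Each vertical run of a contour $\Gamma$ ends at correct blocks. Near such an end no constraints from other columns act. By (a), we may impose a cut at the first empty well above each end, at a cost $\Omega$. Thus

$$Z(\sigma)\le\Omega^{|\Gamma|}\,z(\Gamma)\prod_OZ_O .$$

Here $z(\Gamma)$ and $Z_O$ are the weights of the contour and of the components of its complement, with the given labels and cuts.

For the reverse bound, shift the minus components and fill the remaining $|\Gamma|$ blocks with good $+$ strings. These meet no constraints from other columns. By (b),

$$Z(\sigma^\Gamma)\ge\Omega^{-|\Gamma|}\prod_OZ_O .$$

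To bound $z(\Gamma)$, drop the constraints between columns except in the kept pairs. Such a pair contains $L/(20n)$ disjoint windows to which (a) applies in both columns. In each window, the two middle disks are both flanked by cuts with conditional probability at least $1/\Omega$.

Given this event, their heights are independent and nearly uniform on the same interval of length $g$. With probability at least $cV_0^{-1/4}$ we then have $|\Delta y|\le V_0^{-1/4}$ and $\xi-\xi'>V_0^{-1/2}$, and the two disks overlap. Each kept pair thus contributes at most

$$\left(1-V_0^{-1/4}/\Omega\right)^{L/(20n)}\le\exp(-V_0^{1/5}).$$

What remains factorizes over the vertical runs of $\Gamma$. A run alternates between good strings and bad excursions. Given the labels, a good string can end in at most two blocks: the one where it starts, or the next $*$ block. Its number of steps therefore has at most $2L$ values.

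By (c) and Eq. (11), a good string followed by a bad excursion has total weight at most $V_0^{-1/6+o(1)}$. This holds even with the extra factor $e^{gH}$, where $H$ is the height of the excursion.

That excursion meets at most $2+H/(Lb)$ blocks, and $e^{-gLb}\ll1/V_0$. We can therefore extract a factor $V_0^{-1/13}$ for every $*$ block. The sum over the number of excursions remains a geometric series of ratio less than $1/2$, and the last good string contributes at most $\Omega$. Hence

$$z(\Gamma)\le\Omega^{|\Gamma|}\,V_0^{-n_*/13}\exp(-n_pV_0^{1/5}).$$

By Eq. (2), Lemma 2 applies with $\theta=V_0^{-1/200}$ for small $g$. The resulting crystal has density

$$\rho\le\frac1{1+g}+C\theta<1 .$$

This proves Theorem 3, with $V_1=\exp(g^{-0.9})$. ∎

## IV. Summary and conclusion

We have proved that hard disks in a sum of two sinusoids melt at fixed density when the trough amplitude is increased. In a range of periods, the whole sequence of freezing and re-melting is proved.

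The proof makes the mechanism of Ref. [2] quantitative. An isolated trough keeps its registry over a length of order $1/\delta$. Transverse motion couples it to its neighbours with strength $J$ per disk. The crystal melts when $J/\delta$ falls to order one, which gives Eq. (4) with no fitted parameter.

The following points are not settled here.

- For $U_0=0$, the existence of the floating solid and the Kosterlitz–Thouless scenario proposed in Refs. [3,5] remain unproved. Our liquid region extends only slightly beyond $\rho=\sqrt3/2$, whereas the simulated boundary at large $V_0$ lies near $0.90$.
- The weak-field liquid is proved for $b$ close to 1, but not in the triangular geometry. We have not located the initial freezing amplitude.
- We have not determined the order of the transitions, or the behaviour inside the bounded window around $V_m$.
- Uniqueness in the liquid is proved among periodic Gibbs states only.
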